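\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\A}{\mathsf A}

\title{A Metric Formula for the Spectral Dehn Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the spectral Dehn function of every finite presentation, up to constant factors, from distances in van Kampen diagrams. A large first Dirichlet eigenvalue forces the area of a diagram to decay exponentially away from its boundary. We prove a converse: a diagram with such decay can be thickened to one with a large eigenvalue. It follows that the spectral Dehn function is a quasi-isometry invariant for all finite presentations, which Mukherjee had proved for Rips presentations.

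The formula gives the order $n^2/(\log n)^2$ for every non-hyperbolic group with a quadratic Dehn function. It gives the orders $n^3$ and $n^6/(\log n)^2$ for Mukherjee's two quartic examples. We also construct a group whose spectral Dehn function has order $n^2/(\log\log n)^2$. This answers both of his questions about the spectral Dehn function.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\cP$ be a finite presentation of a group $G$, with Dehn function $\delta_\cP$. A \emph{filling} of a null word $w$ is a van Kampen diagram $\Delta$ with boundary word $w$. It need not be reduced. Simple random walk on the dual graph of $\Delta$, killed at the exterior, has Dirichlet eigenvalues $\mu_1(\Delta)\le\mu_2(\Delta)\le\cdots$. Mukherjee~\cite{M} introduced the \emph{spectral Dehn function}
\[
 \Theta_\cP(n)=\max_{\substack{|w|\le n\\ w=_G1}}\;\inf_{\partial\Delta=w}\mu_1(\Delta)^{-1},
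\]
where $\mu_j^{-1}$ is read as zero on a diagram with fewer than $j$ faces. Throughout, $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors, which may depend on the presentations.

Mukherjee proved that $\Theta_\cP$ is bounded when $G$ is hyperbolic, and that otherwise
\begin{equation}\label{eq:gap}
 \Theta_\cP(n)\gtrsim n^2/(\log n)^2
\end{equation}
for large $n$. He also proved quasi-isometry invariance among Rips presentations, in which the generators form a ball and all null words of length at most three are relators~\cite[Theorem~1]{M}. He showed that \eqref{eq:gap} is sharp for Rips presentations of automatic groups and of groups acting geometrically on Lipschitz $1$-connected spaces. Outside the quasi-isometry classes of these groups, his upper and lower bounds for non-hyperbolic groups do not meet.

We give a formula that applies to every finite presentation. Let $v_0,\ldots,v_m=v_0$ be the boundary path of $\Delta$, and let $s,K\ge1$. We say that $\Delta$ \emph{satisfies} $\A(s,K)$ if
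\begin{equation}\label{eq:A}
 \sum_{v}\deg(v)\,e^{\psi(v)/s}\le K\sum_{i=1}^m e^{\psi(v_i)/s}
\end{equation}
for every function $\psi$ on the vertices that is $1$-Lipschitz in the graph metric. The \emph{decay length} $\rho(\Delta)$ is the least $s\ge1$ for which $\A(s,s^2)$ holds. We put
\[
 \rho_\cP(n)=\max_{\substack{|w|\le n\\ w=_G1}}\;\inf_{\partial\Delta=w}\rho(\Delta).
\]
The choice $\psi=0$ bounds the area by $K$ times the perimeter. The choice $\psi=d(\cdot,\partial\Delta)$ says that the area decays exponentially with depth, on the scale $s$. If $s\ge m$, this second choice implies all the others, with $eK$ in place of $K$.

\begin{introthm}[A metric formula and quasi-isometry invariance]\label{thm:main}
For every finite presentation $\cP$ and all $n\ge1$,
\[
 1+\Theta_\cP(n)\asymp\rho_\cP(n)^2 .
\]
If $\cP$ and $\mathcal Q$ are any finite presentations of quasi-isometric groups, there is a constant $C$ such that $\Theta_\cP(n)\le C\bigl(1+\Theta_{\mathcal Q}(\lceil Cn\rceil)\bigr)$ for all $n\ge1$, and likewise with $\cP$ and $\mathcal Q$ interchanged.
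\end{introthm}

The inequality $\rho^2\lesssim1+\mu_1^{-1}$ holds on each diagram. For the reverse inequality we must change the diagram, since a narrow neck can trap the walk without making any distance large. By duality, \eqref{eq:A} yields a flow towards the boundary that grows by a factor $e^{1/s}$ at each step. We widen each edge in proportion to this flow, and blow up each vertex to a polygon triangulated so that the flow can cross it. Every filling thickened in this way has $\mu_1^{-1}\lesssim s^2+K$.

The formula can be evaluated from the classical filling functions. The \emph{intrinsic diameter function} is defined like the Dehn function, with the diameter of the $1$-skeleton in place of the area. In~\cite[Theorem~2]{M} two groups with quartic Dehn function are compared: Bridson's double $B_3$~\cite{B}, and a group $Q$ of Sapir, Birget and Rips~\cite{SBR}. The bounds obtained there are $n^3\lesssim\Theta_{B_3}(n)\lesssim n^4$ and $n^6/(\log n)^2\lesssim\Theta_Q(n)\lesssim n^6$, and the order of $\Theta_{B_3}$ is posed as a question.

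\begin{introthm}[Area and diameter]\label{thm:AD}
Let $\cP$ be a finite presentation of a non-hyperbolic group, and let $\alpha,\beta\ge1$. Suppose that each null word of length $m$ has a filling with area $O(m^\alpha)$ and diameter $O(m^\beta)$. Then for large $n$,
\[
 \Theta_\cP(n)\lesssim n^{\alpha-1}+\frac{n^{2\beta}}{(\log n)^2}.
\]
The two sides have the same order if the Dehn function and the intrinsic diameter function have orders $n^\alpha$ and $n^\beta$. In particular, in any finite presentations,
\[
 \Theta_{B_3}(n)\asymp n^3,\qquad \Theta_Q(n)\asymp n^6/(\log n)^2 .
\]
\end{introthm}

For a free nilpotent group of class $c\ge2$ the hypotheses hold with $\alpha=c+1$ and $\beta=1$, by~\cite[Theorem~B]{GHR} and~\cite{BMS}. Its spectral Dehn function therefore has order $n^c$.

Thickening also controls the area. Let $\Theta^{(j)}_{\cP,F}$ be defined like $\Theta_\cP$, using $\mu_j$ and allowing only fillings of area at most $F$, with $\inf\varnothing=\infty$. Let $T(\Delta)$ be the largest expected absorption time of the walk, over all starting faces. The next theorem was proved in~\cite[Theorem~3]{M} for Rips presentations of the automatic and Lipschitz $1$-connected groups mentioned above.

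\begin{introthm}[All groups with quadratic Dehn function]\label{thm:quadratic}
Let $\cP$ be a finite presentation of a non-hyperbolic group with $\delta_\cP(n)\lesssim n^2$. Then $\Theta_\cP(n)\asymp n^2/(\log n)^2$ for large $n$. There are $A,c>0$ such that, uniformly for large $n$, $An^2\le F\le\infty$ and $1\le j\le cn^2$,
\[
 \Theta^{(j)}_{\cP,F}(n)\asymp\frac{n^2}{j+D(n,F)^2},\qquad
 D(n,F)=1+\min\{\log(n+2),\log(1+F/n^2)\}.
\]
Moreover $\max_{|w|\le n,\,w=_G1}\inf_{\partial\Delta=w}T(\Delta)\asymp n^2/\log n$. Given $\varepsilon>0$, the bounds $\mu_1^{-1}=O_\varepsilon(n^2/(\log n)^2)$ and $T=O_\varepsilon(n^2/\log n)$ are attained together on fillings of area $O_\varepsilon(n^{2+\varepsilon})$.
\end{introthm}

The hypothesis cannot be weakened, since finiteness of $\Theta^{(1)}_{\cP,An^2}(n)$ is already a quadratic isoperimetric inequality.

The orders in Theorem~\ref{thm:AD} include nothing strictly between $n^2/(\log n)^2$ and $n^2$. The last question in~\cite{M} asks whether any finitely presented group has a spectral Dehn function in this range.

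\begin{introthm}[An intermediate order]\label{thm:intermediate}
There is a finitely presented group $\Gamma$ such that, in any finite presentation and for large $n$,
\[
 \delta_\Gamma(n)\asymp\frac{n^3}{\log n},\qquad
 \Theta_\Gamma(n)\asymp\frac{n^2}{(\log\log n)^2}.
\]
\end{introthm}

Here $\Theta_\Gamma$ grows faster than both $\delta_\Gamma(n)/n$ and the bound \eqref{eq:gap}, although the diameter is linear. Its order is decided by how much area lies far from the boundary.

The use of exponential weights is Agmon's method~\cite{Ag}; see~\cite{KP} for graphs. Planar graphs whose width grows exponentially at a slow rate were used by Louder and Souto~\cite{LS} and by Lee and Qin~\cite{LQ} to make the spectral gap large relative to the diameter. Mukherjee maps a rotationally symmetric disk of this kind into the group, using a combing or a Lipschitz extension. Our disk is built from a given filling, so no extension property is needed. Groups with Dehn function $n^3/\log n$ were constructed by Ol'shanskii~\cite{O}. We need a linear diameter bound on the same diagrams, and we give a short separate construction. It combines the double of~\cite{B} with a device from the theory of $S$-machines~\cite{SBR,O}, a tape that records the history of a computation.

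\subsection{Organization of the paper}

Section~\ref{sec:weights} derives \eqref{eq:A} from the eigenvalue and converts it into a flow. Section~\ref{sec:thick} contains the thickening. In Section~\ref{sec:presentations} we realize the thickened disk over an arbitrary presentation and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:AD} and~\ref{thm:quadratic} are deduced in Section~\ref{sec:AD}, and the group of Theorem~\ref{thm:intermediate} is constructed in Section~\ref{sec:example}.

\section{Exponential weights and flows}\label{sec:weights}

A \emph{planar map} is a finite connected plane graph together with its bounded faces. Loops and multiple edges are allowed, and a loop counts twice in the degree. Sides and corners of faces, and of the outer boundary, are counted with multiplicity. For a function $u$ on the faces, extended by zero to the exterior, we write
\[
 \|u\|^2=\sum_f|\partial f|\,u(f)^2,\qquad
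 \cE(u)=\sum_{ff'}(u(f)-u(f'))^2,
\]
the second sum being over the unoriented dual edges. Then $\mu_1^{-1}$ is the best constant in the inequality $\|u\|^2\le\mu_1^{-1}\cE(u)$. Condition $\A(s,K)$ makes sense for any planar map, and it becomes weaker as $s$ or $K$ increases. We let $L\ge1$ bound the lengths of the relators of $\cP$.

\begin{lemma}\label{lem:agmon}
Every van Kampen diagram $\Delta$ over $\cP$ satisfies $\rho(\Delta)^2\le C_L(1+\mu_1(\Delta)^{-1})$.
\end{lemma}

\begin{proof}
Let $s\ge1$, let $\psi$ be $1$-Lipschitz, and put $\varphi=e^{\psi/s}$ and $\Sigma=\sum_{i=1}^m\varphi(v_i)$. We choose a vertex $v_f$ on each face $f$ and set $u(f)=\varphi(v_f)^{1/2}$. If $f$ and $f'$ share a side, then $d(v_f,v_{f'})\le L$, so $|u(f)-u(f')|\le Cu(f)/s$. If $f$ contains the $i$th boundary edge, then $u(f)^2\le e^L\varphi(v_i)$. Hence
\[
 \cE(u)\le C_1s^{-2}\|u\|^2+C_1\Sigma,
\]
with $C_1$ depending only on $L$. When $s^2\ge2C_1\mu_1^{-1}$, this gives $\|u\|^2\le2C_1\mu_1^{-1}\Sigma$. The degree of a vertex is the number of face corners and exterior corners at it. Therefore
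\[
 \sum_v\deg(v)\varphi(v)\le\Sigma+e^L\|u\|^2\le(1+2C_1e^L\mu_1^{-1})\Sigma ,
\]
and we may take $s^2=1+2C_1e^L\mu_1^{-1}$.
\end{proof}

Let $\nu(v)$ be the number of indices $1\le i\le m$ with $v_i=v$. Given numbers $\Phi_\eta\ge0$ on the oriented edges $\eta$, we write $\out(v)$ and $\inn(v)$ for their sums over the edges starting and ending at $v$. The two orientations of an edge carry independent values.

\begin{lemma}\label{lem:flow}
If a planar map satisfies $\A(s,K)$, there are numbers $\Phi_\eta\ge0$ such that at every vertex
\begin{equation}\label{eq:flow}
 \Lambda(v):=\out(v)-\inn(v)+\frac{K\nu(v)}s\ge\frac{\inn(v)+\deg(v)}s .
\end{equation}
\end{lemma}

\begin{proof}
Since $e^{1/s}\ge1+1/s$, it is enough to solve
\[
 \out(v)-e^{1/s}\inn(v)\ge(\deg(v)-K\nu(v))/s,\qquad \Phi\ge0 .
\]
Suppose there is no solution. By the Farkas lemma there is a function $\varphi\ge0$ with $\varphi(x)\le e^{1/s}\varphi(y)$ for every oriented edge from $x$ to $y$, and with $\sum_v(\deg(v)-K\nu(v))\varphi(v)>0$. This function is not identically zero, so it is positive by connectedness. Then $\psi=s\log\varphi$ is $1$-Lipschitz and violates \eqref{eq:A}.
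\end{proof}

\section{Thickening a planar map}\label{sec:thick}

We shall split the flow of Lemma~\ref{lem:flow} into strands of strength at most one. Arbitrarily many strands may meet at a vertex, and they may enter and leave in any cyclic order. The following lemma connects them inside a disk without overloading any edge.

\begin{lemma}\label{lem:polygon}
Let the sides of a $k$-gon, $k\ge3$, carry outward fluxes $x_1,\ldots,x_k\in[-1,1]$ with sum $(k-2)\epsilon$, where $\epsilon\ge0$. The polygon can be triangulated by diagonals, and the diagonals given fluxes of absolute value at most $6$, so that each triangle has net outward flux $\epsilon$.
\end{lemma}

\begin{proof}
We have $\epsilon\le3$. The numbers $y_i=x_i-\epsilon$ thus lie in $[-6,1]$ and have sum $-2\epsilon$. We argue by induction on $k$, assuming only these two properties of the $y_i$. For $k=3$ there is nothing to do.

Let $k>3$. There are two consecutive sides whose values satisfy $y+y'\in[-6,1]$. Indeed, if some value is positive, we take a positive value next to a nonpositive one. If none is positive, any two have sum between $-2\epsilon$ and $0$. We cut off the triangle spanned by these two sides and send flux $y+y'+\epsilon\in[-6,4]$ into it across the diagonal. Its net outward flux is $\epsilon$. In the remaining polygon the diagonal has value $y+y'$, so both properties persist.
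\end{proof}

\begin{proposition}[Thickening]\label{prop:thick}
Let $\Delta$ be a planar map whose faces have at most $\kappa$ sides, with boundary path $v_0,\ldots,v_m$, $m\ge3$. Suppose that $\Delta$ satisfies $\A(s,K)$. There is a planar map $\Omega$ homeomorphic to a disk, with boundary path $z_0,\ldots,z_m$, and a $1$-Lipschitz map $\pi$ from its vertices to those of $\Delta$ with $\pi(z_i)=v_i$. The faces of $\Omega$ have at most $\max\{\kappa,4\}$ sides, and
\[
 \Area(\Omega)\le28Km,\qquad \mu_1(\Omega)^{-1}\le C_\kappa(s^2+K).
\]
\end{proposition}

\begin{proof}
\emph{The disk.} Take $\Phi$ from Lemma~\ref{lem:flow} and put $N_\eta=2+\lfloor\Phi_\eta\rfloor$. Let $N=2^r-1$, where $r\ge1$ is least with $N\ge K/s$. Then $N\le2K/s+1$.

A regular neighbourhood of the $1$-skeleton of $\Delta$ consists of a disk $P_v$ for each vertex and a band for each edge. We divide the band of an edge with orientations $\eta,\bar\eta$ lengthwise into $N_\eta+N_{\bar\eta}$ quadrilaterals. Each has one side on the vertex disk at either end of the band. At a corner of a bounded face we let the two consecutive bands meet in a point of $\partial P_v$. At an exterior corner we separate them by $N$ further sides of $P_v$, which we call \emph{exits}. Thus $P_v$ is a polygon, with $k_v\ge4$ sides. Each face of $\Delta$ survives with the same number of sides. Together with these faces, the polygons and bands form a disk.

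The boundary of this disk consists of $m$ arcs. The $i$th arc, for $0\le i<m$, runs through the $N$ exits at the corner $v_i$ and then along one side of a band. Let $z_i$ be its initial vertex, and put $z_m=z_0$. We join $z_i$ to $z_{i+1}$ by a new edge outside the disk. The arc has $2^r$ sides, and we triangulate the enclosed polygon by bisecting the arc repeatedly. We call the result a \emph{funnel}. Its $N$ triangles form a complete binary tree in the dual graph, with the root adjacent to the exterior.

Through each of the $N_\eta$ quadrilaterals belonging to $\eta$ we send flux $\Phi_\eta/N_\eta$ in the direction of $\eta$. Through each exit we send outward flux $K/(sN)$. All these fluxes are at most one, and the net flux out of $P_v$ is $\Lambda(v)$. Using $\nu(v)\le\deg(v)$ and \eqref{eq:flow}, we find
\begin{align*}
 k_v&\le4\deg(v)+\out(v)+\inn(v)+N\nu(v)\\
 &\le5\deg(v)+3\inn(v)+2\Lambda(v)\le7s\Lambda(v).
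\end{align*}
We triangulate $P_v$ by Lemma~\ref{lem:polygon}. Each of its triangles has net outward flux $\Lambda(v)/(k_v-2)\ge1/(7s)$. This completes the construction of $\Omega$. Every vertex of $\Omega$ lies on exactly one polygon $P_v$, and $\pi$ sends it to $v$.

Since $\sum_v\Lambda(v)=Km/s$, we have $\sum_vk_v\le7Km$. There are four kinds of faces: triangles in the polygons, quadrilaterals, faces of $\Delta$ and funnel triangles. The number of each kind is at most $\sum_vk_v$, which gives the area bound.

\smallskip
\noindent\emph{The funnels.} Let $u$ be a function on the faces of $\Omega$, and let $\mathcal F$ be the set of funnel triangles. If $f$ has depth $j$ in its binary tree, let $d_0,\ldots,d_j$ be the increments of $u$ along the path from the exterior to $f$. By the Cauchy--Schwarz inequality, $u(f)^2\le4\sum_{i\le j}2^{i/2}d_i^2$. A dual edge at depth $i$ lies on fewer than $2^{r-i}$ such paths. Different funnels use different dual edges, so
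\begin{equation}\label{eq:funnel}
 \sum_{f\in\mathcal F}u(f)^2\le4\cdot2^r\cE(u)\le8(1+K/s)\,\cE(u).
\end{equation}

\smallskip
\noindent\emph{The eigenvalue.} The fluxes define an antisymmetric function $J$ on the oriented dual edges of $\Omega$, with $|J|\le6$. Its divergence is at least $1/(7s)$ on the set $\mathcal T$ of triangles in the polygons. It is at least $-2$ on $\mathcal F$ and zero on the other faces. Summing by parts against $u^2$ gives
\[
 \frac1{7s}\sum_{\mathcal T}u^2-2\sum_{\mathcal F}u^2
 \le\sum_{ff'}J(f,f')\bigl(u(f)^2-u(f')^2\bigr)
 \le6\sqrt{2\cE(u)}\,\|u\| .
\]
Each quadrilateral is adjacent to a triangle of $\mathcal T$, and each face of $\Delta$ is adjacent to a quadrilateral. As the faces have boundedly many sides,
\[
 \|u\|^2\le C_\kappa\Bigl(\sum_{\mathcal T}u^2+\sum_{\mathcal F}u^2+\cE(u)\Bigr).
\]
With \eqref{eq:funnel}, these inequalities give $\|u\|^2\le C\bigl(s\|u\|\,\cE(u)^{1/2}+(s+K)\cE(u)\bigr)$. Hence $\|u\|^2\le C'(s^2+K)\cE(u)$.
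\end{proof}

\section{Arbitrary finite presentations}\label{sec:presentations}

To turn $\Omega$ into a van Kampen diagram we shall replace each face by a small diagram over $\cP$. The small diagrams must be homeomorphic to disks, because the face walk cannot pass through a cut vertex. We call these \emph{disk diagrams}. Over a general presentation a null word need not bound one. We avoid this difficulty by working in a single block of the Cayley graph $X$.

Call a null word \emph{simple} if it has length at least three and its loop in $X$ repeats no vertex. If the loop of a null word repeats a vertex, we can write the word as $w_1w_2w_3$, where $w_2$ and $w_1w_3$ are shorter null words. Fillings of these two words can be joined at a vertex to fill $w_1w_2w_3$. By induction, every null word of length $n$ splits into simple words and words of length at most two, of total length $n$. When the fillings of the pieces are joined, their areas add, and $\mu_1^{-1}$ is the largest of its values on the pieces. We fix fillings of the finitely many null words of length at most two. It therefore suffices to prove upper bounds for simple words.

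Given the loop of a simple word, consider the union of all $2$-connected subgraphs containing it, in the simple graph underlying $X$. This union is $2$-connected. Let $B$ consist of its vertices and all edges of $X$ between distinct vertices of it. We call $B$ the \emph{block} of the loop. By maximality, each component of the graph obtained from $X$ by deleting the vertices of $B$ is adjacent to exactly one vertex of $B$. Collapsing each component to that vertex defines a retraction $\pi_B$ of $G$ onto the vertices of $B$. It takes adjacent vertices to equal or adjacent vertices of $B$.

\begin{lemma}\label{lem:disk}
The label of every nonempty closed path in $B$ bounds a disk diagram over $\cP$.
\end{lemma}

\begin{proof}
Write $\bar p$ for the reverse of a path $p$. We first show that $p\bar p$ bounds a disk diagram for every nonempty path $p$ in $B$.

Suppose that $pp'$ is a simple cycle of length at least three, with $p'$ nonempty. Any filling of this cycle is a disk diagram. Gluing it to its mirror image along $p'$ gives a disk diagram for $p\bar p$. By $2$-connectedness, this covers single edges and paths $e_1e_2$ through three distinct vertices.

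If $e_1e_2$ returns to its initial vertex, we choose an edge $e_3$ of $B$ from the middle vertex to a third vertex. We glue the disks for $e_1e_3$ and $\bar e_3e_2$ along the arc $e_3\bar e_3$ in each boundary. The resulting disk has boundary $e_1e_2\bar e_2\bar e_1$. For a longer path $p_0e_1e_2$, we glue the disks for $p_0e_1$ and $e_1e_2$ along one copy of $e_1$ and use induction.

Now let $p$ be closed, and take any filling of $p$. In its exterior we draw a loop that surrounds it and meets it only at the base corner. We subdivide this loop and label it by $p$. The region between the loop and the filling is a polygon reading $p\bar p$, and we insert the disk just constructed. The new diagram is bounded by a simple closed curve.
\end{proof}

Let $g_0,\ldots,g_m$ be the elements represented by the prefixes of a null word $w$. A \emph{$\kappa$-coarse filling} of $w$ is a planar map with boundary path $v_0,\ldots,v_m$ and faces of at most $\kappa$ sides, whose vertices are labelled by elements of $G$. We require that adjacent labels be within distance $\kappa$, and that the label of $v_i$ be within distance $\kappa$ of $g_i$. Every filling is an $L$-coarse filling.

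\begin{proposition}\label{prop:realize}
Suppose that a simple word $w$ has a $\kappa$-coarse filling satisfying $\A(s,K)$. Then $w$ has a filling $\Delta'$ over $\cP$ with
\[
 \Area(\Delta')\le CK|w|,\qquad \mu_1(\Delta')^{-1}\le C(s^2+K),
\]
where $C$ depends only on $\cP$ and $\kappa$.
\end{proposition}

\begin{proof}
Take $\Omega$ from Proposition~\ref{prop:thick} and pull the labels back by $\pi$. We change the label of $z_i$ to $g_i$. Then we apply $\pi_B$ to all labels, where $B$ is the block of $w$. This fixes the boundary labels, and adjacent labels are now within distance $3\kappa$ in $B$.

The boundary edges of $\Omega$ receive the letters of $w$. We subdivide each other edge and label it by a nonempty path in $B$ of length at most $3\kappa$ between the labels of its endpoints. If those labels agree, we go along an edge and back. Each face now reads a nonempty closed path in $B$ of bounded length. Only finitely many words can occur, even as $w$ and $B$ vary. For each we fix a disk diagram by Lemma~\ref{lem:disk}, and we insert these disks into the faces. This gives a filling $\Delta'$ with $\Area(\Delta')\le C\Area(\Omega)$.

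We compare the eigenvalues as in~\cite[(5.2)]{M}. Choose one face in each inserted disk. For a function $u$ on the faces of $\Delta'$, its values on the chosen faces define a function $\bar u$ on the faces of $\Omega$. The faces of an inserted disk are bounded in number and connected through shared sides. Hence $\|u\|^2\le C(\|\bar u\|^2+\cE(u))$. Each dual edge of $\Omega$ is represented by a dual path of bounded length in $\Delta'$ that stays in the disks at its ends. No dual edge of $\Delta'$ lies on more than a bounded number of these paths, so $\cE(\bar u)\le C\cE(u)$. Thus $\mu_1(\Delta')^{-1}\le C(1+\mu_1(\Omega)^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:agmon} gives $\rho_\cP(n)^2\lesssim1+\Theta_\cP(n)$. The reverse inequality follows from Proposition~\ref{prop:realize} with $K=s^2$ and the reduction to simple words.

Let $\mathcal Q$ present $G'$, and let $\xi:G\to G'$ be a quasi-isometry with quasi-inverse $\xi'$. If $G$ is finite, there are finitely many simple words and $\Theta_\cP$ is bounded. Otherwise let $w$ be a simple word of length $m\le n$. We join each $\xi(g_{i-1})$ to $\xi(g_i)$ by a nonempty path of bounded length. These segments form a null word over $\mathcal Q$ of length at most $Cn$. By Lemma~\ref{lem:agmon}, it has a filling $E$ satisfying $\A(s,s^2)$ with $s^2\lesssim1+\Theta_{\mathcal Q}(\lceil Cn\rceil)$.

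In the exterior of $E$ we add $m$ edges, the $i$th joining the corners where the $i$th segment begins and ends. Applying $\xi'$ to the vertex labels gives a $\kappa$-coarse filling of $w$, with $\kappa$ independent of $w$. A $1$-Lipschitz function on this map is $1$-Lipschitz on $E$. Since the segments have bounded length, the boundary sum in \eqref{eq:A} for $E$ is at most a constant times the new boundary sum. The added edges increase the left side by twice the new boundary sum. The coarse filling therefore satisfies $\A(s,Cs^2)$, and Proposition~\ref{prop:realize} gives a filling of $w$ with $\mu_1^{-1}\lesssim s^2$.
\end{proof}

\section{Area and diameter}\label{sec:AD}

The \emph{radius} of a diagram is the greatest distance from a vertex to the boundary. The next estimate trades area for a larger eigenvalue.

\begin{proposition}\label{prop:trade}
Let $a\ge1$ and $R\ge n$. Suppose that each null word of length $m\le n$ has a filling of area at most $am$ and radius at most $R$. Then for $0<h\le R$, each null word of length at most $n$ has a filling with
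\[
 \Area\le Cane^h,\qquad \mu_1^{-1}\le C\bigl(R^2/h^2+ae^h\bigr),
\]
where $C$ depends only on $\cP$.
\end{proposition}

\begin{proof}
Consider the given filling of a word of length $m$, and put $s=2R/h$. Every vertex is within $2R$ of every boundary vertex. Thus $e^{\psi(v)/s}\le e^he^{\psi(v_i)/s}$ for all $v$ and $i$ and every $1$-Lipschitz $\psi$. The degrees sum to at most $(1+La)m$, so $\A(s,(1+La)e^h)$ holds. We apply Proposition~\ref{prop:realize} to the simple pieces of the word to be filled.
\end{proof}

Polynomial area bounds give radius bounds on the same diagrams. This is due to Papasoglu~\cite{P} for $\alpha=2$ and to Gersten and Riley~\cite{GR} in general. We include an argument that applies to least-area diagrams in any presentation.

\begin{lemma}\label{lem:radius}
If $\delta_\cP(n)\lesssim n^\alpha$ with $\alpha\ge2$, then least-area diagrams of perimeter at most $n$ have radius $O(n^{\alpha-1})$.
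\end{lemma}

\begin{proof}
By~\cite[Lemma~3.1]{M}, a set of interior vertices of a least-area diagram with total degree $x$ has at least $cx^{1/\alpha}$ edges leaving it. Take a vertex at distance $R$ from the boundary, and let $x_k$ be the total degree of the ball of radius $k$ about it. Then $x_{k+1}\ge x_k+cx_k^{1/\alpha}$ for $k<R$. Induction gives $x_k\ge c'(k+1)^{\alpha/(\alpha-1)}$ in this range. Since $x_{R-1}\lesssim n^\alpha$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AD}]
We use Proposition~\ref{prop:trade} with $a=Cn^{\alpha-1}$ and $R=Cn^\beta$. If $\alpha-1\ge2\beta$ we take $h=1$. Otherwise we take $h=\frac12(2\beta-\alpha+1)\log n$. In both cases we obtain the upper bound.

For the lower bound put $s=2\rho_\cP(n)$, so that $s^2\asymp1+\Theta_\cP(n)$ and $\log s\lesssim\log n$. Each null word of length at most $n$ has a filling satisfying $\A(s,s^2)$. With $\psi=0$ we see that its area is at most $ns^2$. Hence $s^2\gtrsim n^{\alpha-1}$. With $\psi=d(\cdot,\partial\Delta)$ we see that its radius is at most $s\log(ns^2)$. Its diameter is therefore at most $n+Cs\log n$. If $\beta>1$, this gives $s\gtrsim n^\beta/\log n$. If $\beta=1$, the same inequality follows from \eqref{eq:gap}.

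The Dehn function of $B_3$ has order $n^4$. In a reduced diagram of perimeter $n$ over its usual presentation, every face is joined to the exterior by a dual path of length $O(n)$~\cite[Section~6]{M}. Least-area diagrams thus have linear diameter, and we take $(\alpha,\beta)=(4,1)$. The group $Q$ has Dehn function of order $n^4$ and intrinsic diameter function of order $n^3$~\cite[Corollary~1.4]{SBR}. By Lemma~\ref{lem:radius} we may take $(\alpha,\beta)=(4,3)$. Theorem~\ref{thm:main} carries both conclusions to all finite presentations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
The lower bounds are Mukherjee's. For any finite presentation of a non-hyperbolic group and all large $n$, he finds a null word of length at most $n$ such that every filling $\Delta$ has at least $cn^2$ faces and satisfies
\[
 \mu_j(\Delta)\lesssim\frac{j+D(n,\Area\Delta)^2}{n^2}\quad(1\le j\le cn^2),
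 \qquad T(\Delta)\gtrsim\frac{n^2}{\log n};
\]
see~\cite[Proposition~2.1, (4.3) and (5.1)]{M}.

By Lemma~\ref{lem:radius}, Proposition~\ref{prop:trade} applies with $a=R=Cn$. For $1\le h\le\frac12\log n$ we have $ne^h\lesssim n^2/h^2$. Every null word of length at most $n$ therefore has a filling $\Delta_h$ with
\[
 \Area(\Delta_h)\le C_1n^2e^h,\qquad \mu_1(\Delta_h)^{-1}\lesssim n^2/h^2 .
\]
The rest of the argument follows~\cite[Section~5]{M}. We may assume that $C_1\ge1$ and $\delta_\cP(n)\le C_1n^2$. Put $A=eC_1$ and $h=\min\{\frac12\log n,\log(F/(C_1n^2))\}$. Then $h\asymp D(n,F)$, and $\Delta_h$ has area at most $F$ and $\mu_j^{-1}\lesssim n^2/D(n,F)^2$. A least-area filling also has area at most $F$, and it has $\mu_j^{-1}\lesssim n^2/j$ by~\cite[Lemma~3.2]{M}. One of these two fillings gives the required bound for $\Theta^{(j)}_{\cP,F}$.

Finally take $h=\min\{\varepsilon,\frac12\}\log n$. Run in continuous time, the walk on $\Delta_h$ survives until time $t$ with probability at most $\min\{1,(L\Area\Delta_h)^{1/2}e^{-t\mu_1}\}$. Integrating in $t$ gives $T(\Delta_h)\lesssim\mu_1^{-1}\log n=O_\varepsilon(n^2/\log n)$.
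\end{proof}

\section{A group with an intermediate spectral Dehn function}\label{sec:example}

Bridson's cubic double has diagrams of perimeter about $n$ made of about $n$ columns, each of area about $n^2$. We modify the group so that each column writes a word of length about $n$ on the boundary. The word is written in an exponentially distorted free subgroup, so it costs about $\log n$ letters. This leaves room for only about $n/\log n$ columns.

Let $F_x$ be free on $x_1,x_2$. In any free group we write $\|g\|$ for the reduced length and $\chi(g)$ for the total exponent sum. Define an endomorphism $\phi$ of $F_x$ by the Rips words~\cite{R}
\[
 \phi(x_1)=x_1\prod_{k=1}^{100}(x_2^kx_1),\qquad
 \phi(x_2)=x_2\prod_{k=1}^{100}(x_1^kx_2).
\]
Both have length $M=5151$, and $\phi(x_i)$ begins and ends with $x_i$. Thus $\phi$ takes reduced words to reduced words, and multiplies both $\|\cdot\|$ and $\chi$ by $M$. The presentation
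\[
 H=\langle x_1,x_2,y\mid y^{-1}x_iy=\phi(x_i)\ \ (i=1,2)\rangle
\]
has pieces of length at most $200$. It satisfies $C'(1/6)$, so its Dehn function is linear~\cite[Chapter~V]{LySch}. Our group is
\[
 \Gamma=\bigl\langle H,b,q,t_1,t_2\bigm|
 [t_i,x_1],\ [t_i,x_2],\ [t_i,y],\ [t_i,b],\ t_i^{-1}qt_i=x_iqb\ \ (i=1,2)\bigr\rangle .
\]

Let $F_t$ be free on $t_1,t_2$, and let $\pr:\Gamma\to F_t$ kill the other generators. For $\theta\in F_t$, let $\hat\theta\in F_x$ be the same word in the letters $x_i$. Then
\begin{equation}\label{eq:action}
 \theta^{-1}q\theta=\hat\theta\,q\,b^{\chi(\theta)} .
\end{equation}
Put $H_b=H*\langle b\rangle$ and $V=H_b\times F_t$. The Dehn function of $V$ is quadratic. The substitutions $\sigma_x(t_i)=t_ix_i$ and $\sigma_b(t_i)=t_ib^{-1}$ embed $F_t$ in $V$, and $\Gamma$ is the HNN extension of $V$ given by $q^{-1}\sigma_x(\theta)q=\sigma_b(\theta)$.

\subsection{Short conjugates}

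We write $|\cdot|$ for the word length in $H_b$, which on $H$ agrees with the word length of $H$. The following lemma will handle columns whose recorded words cancel against each other.

\begin{lemma}\label{lem:conj}
There is $C_0\ge1$ such that the following hold for all integers $\ell\ge1$ and all $g\in F_x$.
\begin{enumerate}
\item If $|g|\le\ell$, then $\|g\|\le e^{C_0\ell}$.
\item Suppose that $1\ne v\in H_b$ and that $|v|,|g^{-1}vg|\le\ell$. Then every prefix $g_1$ of the reduced word $g$ satisfies
\[
 |g_1^{-1}vg_1|\le e^{C_0\ell},\qquad |\chi(g_1)|\le|\chi(g)|+e^{C_0\ell}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\ell M^{2\ell}$. Suppose that $u\in H$ has $|u|\le\ell$ and exponent sum $k$ in $y$. Moving the letters $y^{\pm1}$ to the right gives
\begin{equation}\label{eq:normal}
 y^{-\ell}uy^\ell=fy^k,\qquad f\in F_x,\quad\|f\|\le r,\quad|k|\le\ell .
\end{equation}
For $u=g$ we have $f=\phi^\ell(g)$, and (i) follows.

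The conclusions of (ii) are immediate whenever $\|g\|\le e^{O(\ell)}$. Suppose first that $v\notin H$. We write its normal form as $u_0v_1u_1$, where $u_0,u_1\in H$ and $v_1$ begins and ends with a nontrivial power of $b$. Then $g^{-1}vg=(g^{-1}u_0)v_1(u_1g)$, so $|u_1g|\le\ell$ and $|g|\le2\ell$. Now (i) applies.

Suppose that $v\in H$. Applying \eqref{eq:normal} to $v$ and $g^{-1}vg$ gives $fy^k$ and $f'y^k$ with
\[
 f\,\phi^{\ell-k}(g)=\phi^\ell(g)\,f'.
\]
If $k\ne0$, comparing lengths gives $\|g\|\le|M^{\ell-k}-M^\ell|\,\|g\|\le2r$.

If $k=0$, then $f\ne1$. In the Cayley tree of $F_x$, the element $f$ moves both ends of the segment $[1,\phi^\ell(g)]$ by at most $r$. By convexity it moves every point of the segment by at most $r$. The segment contains $\phi^\ell(g_1)$, so $|g_1^{-1}vg_1|\le r+2\ell$. Apart from an initial and a final part of length at most $r$, the segment lies on the axis of $f$. Along the axis the increments of $\chi$ are periodic, with period at most $r$. Hence $\chi$ stays within $O(r)$ of an affine function along the segment. It follows that $|\chi(\phi^\ell(g_1))|\le|\chi(\phi^\ell(g))|+O(r)$, and we divide by $M^\ell$.
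\end{proof}

\subsection{Filling an arbitrary word}

\begin{proposition}\label{prop:upper}
For $n\ge2$, every null word of length at most $n$ in $\Gamma$ has a filling of area $O(n^3/\log n)$ and radius $O(n)$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. The word $w$ traces a closed path in the Bass--Serre tree of the HNN extension. Its letters $q^{\pm1}$ can therefore be paired, without crossings, so that paired letters traverse the same tree edge in opposite directions. The subword between two paired letters equals $\sigma_x(\theta)$ or $\sigma_b(\theta)$, where $\theta$ is its image under $\pr$. In particular, $\|\theta\|$ is at most the length of either arc of the cyclic word between the two letters. We choose a pairing that minimizes the sum of the lengths $\|\theta\|$.

We join each pair by a corridor of $\|\theta\|$ faces, which is a single edge if $\theta=1$. It has an \emph{$x$-side} reading $\sigma_x(\theta)$ and a \emph{$b$-side} reading $\sigma_b(\theta)$. The corridors divide the disk into at most $n$ regions. Each region reads a null word of $V$ of length at most $2n$, because the arcs beyond its corridors are disjoint. We fill it by a least-area diagram over $V$. By Lemma~\ref{lem:radius} these diagrams have radius $O(n)$. The corridors have length at most $n$ and end on the boundary, so the whole filling has radius $O(n)$.

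The corridors have total area at most $n^2$, and each region has area $O(n^2)$. We show that most regions are much smaller.

\smallskip
\noindent\emph{Counting regions.} Put $\ell=\lfloor(\log n)/(24C_0)\rfloor$ and $r=e^{6C_0\ell}$, so that $6\ell\le r\le n^{1/4}$. Call a corridor \emph{long} if both arcs between its ends have length greater than $\ell$. Other corridors have at most $\ell$ faces. The regions that meet no long corridor thus have total perimeter $O(n\ell)$ and total area $O(n^2\ell)$.

Regions and corridors are the vertices and edges of a tree. A corridor separating two long corridors is long, so the long corridors, if there are any, form a subtree. Their ends cut $w$ into disjoint arcs, and a region of degree $d$ in the subtree accounts for $d$ of these arcs. Call a region \emph{narrow} if $d=2$ and its two arcs have total length at most $\ell$. At most $n/\ell$ regions have degree one, and at most $n/\ell$ have degree two without being narrow. The degrees greater than two sum to at most three times the number of leaves. Hence all but $O(n/\ell)$ long corridors lie between two narrow regions. The regions next to the exceptional corridors have total area $O(n^3/\log n)$.

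It remains to consider a long corridor between two narrow regions. We claim that both regions have area $O(n^{3/2})$. Summing over the corridors will then complete the proof.

\smallskip
\noindent\emph{Narrow regions.} Either region has boundary word
\[
 u\,\sigma(\theta)\,u'\,\sigma'(\theta')^{-1},\qquad \sigma,\sigma'\in\{\sigma_x,\sigma_b\}.
\]
Here $\theta$ is read along the given corridor, in one of its two directions, and $\theta'$ is read along the other long corridor of the region. The words $u,u'$ have total length at most $2\ell$. Projecting to $F_t$ gives $\theta'=\pr(u)\,\theta\pr(u')$, so $\|\theta\|$ and $\|\theta'\|$ differ by at most $2\ell$. If $\|\theta\|\le\sqrt n$, both regions have area $O(n)$. We therefore assume that $\|\theta\|>\sqrt n$.

If $\sigma\ne\sigma'$, projecting from $V$ to $H$ shows that $|\hat\theta|\le2\ell$ or $|\hat\theta'|\le2\ell$. Lemma~\ref{lem:conj}(i) then gives $\|\theta\|\le r+2\ell$, a contradiction. Thus $\sigma=\sigma'$. The boundary word is now freely conjugate to
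\[
 v\,\sigma(\theta)\,v'\,\sigma(\theta)^{-1},\qquad
 v=\sigma(\pr u)^{-1}u,\quad v'=u'\sigma(\pr u')^{-1}.
\]
The words $v,v'$ have length at most $6\ell$ and represent elements of $H_b$.

We have $v\ne1$. Otherwise $u\in\sigma(F_t)$, and the two long corridors lie over the same edge of the Bass--Serre tree. We could then pair the two letters at the ends of $u$ with each other, and likewise those at the ends of $u'$. This creates no crossing and replaces $\|\theta\|+\|\theta'\|$ by at most $2\ell$, contrary to the choice of pairing.

For a prefix $\theta_1$ of $\theta$, consider the conjugate $\sigma(\theta_1)^{-1}v\,\sigma(\theta_1)$. Suppose that all these conjugates have length $O(r)$. Geodesics for them cut the region into $O(n)$ loops of length $O(r)$, so its area is $O(nr^2)=O(n^{3/2})$.

On the $x$-side the conjugates are $\hat\theta_1^{-1}v\hat\theta_1$. They have length at most $r$ by Lemma~\ref{lem:conj}(ii). The lemma also gives
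\begin{equation}\label{eq:prefix}
 |\chi(\theta_1)|\le2|\chi(\theta)|+r
\end{equation}
for every prefix $\theta_1$ of $\theta$ or of $\theta^{-1}$. On the $b$-side the conjugates are $b^{\chi(\theta_1)}vb^{-\chi(\theta_1)}$, with the element $v$ belonging to that region. If $v\in\langle b\rangle$, they all equal $v$. If not, we compare the initial powers of $b$ in the equation $b^{\chi(\theta)}vb^{-\chi(\theta)}=v'^{-1}$ and find that $|\chi(\theta)|\le12\ell$. By \eqref{eq:prefix} the conjugates again have length $O(r)$. This proves the claim.
\end{proof}

\subsection{A word with much area far from its boundary}

\begin{proposition}\label{prop:lower}
For all large $n$ there is a null word of length at most $n$ in $\Gamma$ each of whose fillings has at least $cn^3/\log n$ faces at distance at least $cn$ from the boundary.
\end{proposition}

\begin{proof}
Let $j=M^k$ and $p=\lfloor j/k\rfloor$. Let $\zeta\in F_t$ be the positive word of length $j$ with $\hat\zeta=\phi^k(x_1)$, and put $\theta=\zeta t_1t_2^{-1}\zeta^{-1}$. This word is reduced, and $\chi(\theta)=0$. The element $\hat\theta$ is represented by the word
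\[
 U=y^{-k}x_1y^k\,x_1x_2^{-1}\,y^{-k}x_1^{-1}y^k
\]
of length $4k+4$. By \eqref{eq:action},
\[
 w=\theta^{-1}\,y^jq^py^{-j}\,\theta\;y^j(Uq)^{-p}y^{-j}
\]
is a null word of length $O(j)$. We choose $k$ so that $|w|\le n$ and $j\asymp n$.

Killing $x_1$ and $x_2$ maps $\Gamma$ onto
\[
 \bar\Gamma=\langle y,b,q,t_1,t_2\mid[t_i,y],\ [t_i,b],\ t_i^{-1}qt_i=qb\rangle
 =F(y,b,q)\rtimes F_t .
\]
The Cayley complex of this presentation is a tree of trees, and is contractible. The image of the loop $w$ therefore bounds a unique cellular $2$-chain. Each face of a filling of $w$ either collapses into the $1$-skeleton or maps to a single cell. Thus every cell in the support of the chain is the image of a face.

We can write the chain down. Let $\theta_i$ be the prefix of $\theta$ of length $i$. The $i$th row is the path from $\theta^{-1}\theta_i$ reading $y^j(qb^{\chi(\theta_i)})^py^{-j}$. Consecutive rows are joined by a strip of cells. Since the image of $U$ is freely trivial, the chain is the sum of these strips. Different strips lie over different edges of the Cayley tree of $F_t$. For $i<j$ the strip after row $i$ has one cell for each letter of that row, and these cells are distinct because the row is reduced. Exactly $pi$ of them come from a letter $b$.

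Consider these cells for $j/2\le i<j$. There are at least $cpj^2\gtrsim j^3/\log j$ of them. Their vertices have exponent sum $j$ in $y$, and their projections to $F_t$ are at distance at least $j/2$ from both $1$ and $\theta^{-1}$. On the other hand, every vertex of the loop $w$ either has exponent sum zero in $y$ or projects to $1$ or $\theta^{-1}$. The exponent sum and the projection are $1$-Lipschitz and factor through $\bar\Gamma$. Hence, in any filling, the faces over these cells are at distance at least $j/2$ from the boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intermediate}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\delta_\Gamma(n)\asymp n^3/\log n$. We apply Proposition~\ref{prop:trade} with $a=Cn^2/\log n$, $R=Cn$ and $h=\frac12\log\log n$. This gives
\[
 \Theta_\Gamma(n)\lesssim\frac{n^2}{(\log\log n)^2}+\frac{n^2}{\sqrt{\log n}}
 \lesssim\frac{n^2}{(\log\log n)^2}.
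\]
Conversely, suppose that a filling of the word in Proposition~\ref{prop:lower} satisfies $\A(s,s^2)$. Taking $\psi$ to be the distance to the boundary, we obtain
\[
 e^{cn/s}\,\frac{n^3}{\log n}\lesssim ns^2 .
\]
Thus $(n/s)^2e^{cn/s}\lesssim\log n$, and $s\gtrsim n/\log\log n$. Theorem~\ref{thm:main} gives the lower bound for $\Theta_\Gamma$ and the independence of the presentation.
\end{proof}

We have not determined which other orders occur in this range. Does $n^2/(\log n)^\gamma$ occur for some $0<\gamma<2$? The questions in~\cite{M} about least-area profiles also remain open, since thickening does not preserve least area.

\end{document}
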